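\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\MM}{\mathfrak M}
\newcommand{\bO}{\mathbf O}
\newcommand{\bV}{\mathbf V}
\newcommand{\calO}{\mathcal O}
\newcommand{\calI}{\mathcal I}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Oscillation without the Ionescu--Wainger theorem]{Uniform oscillation inequalities without the Ionescu--Wainger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mirek, S{\l}omian and Szarek that polynomial ergodic averages satisfy a uniform $2$-oscillation inequality on $L^p(X)$ for all $p\in(1,\infty)$. The Ionescu--Wainger multiplier theorem is replaced by a moment computation that rests on positivity and Plancherel's theorem. The only exponential sum estimate we quote is Weyl's inequality in one variable.
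\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the main results}
Fix integers $d,k\ge1$ and a mapping $P=(P_1,\dots,P_d)\colon\ZZ^k\to\ZZ^d$ whose components are polynomials with integer coefficients and no constant term. Fix also an open convex set $\Omega\subset\RR^k$ lying between two Euclidean balls, $B(0,c_\Omega)\subseteq\Omega\subseteq B(0,1)$ with $c_\Omega>0$, and put
\[
B_t:=t\Omega\cap\ZZ^k,\qquad t\in\XX:=[1,\infty).
\]
Commuting invertible measure preserving transformations $T_1,\dots,T_d$ of a $\sigma$-finite measure space $X$ give rise to the averages
\[
A_t^Pf(x):=\frac1{|B_t|}\sum_{y\in B_t}f\big(T_1^{P_1(y)}\cdots T_d^{P_d(y)}x\big).
\]
Our purpose is to give a simpler proof of the main theorem of \cite{MSS}.

\begin{theorem}[Mirek, S{\l}omian and Szarek]\label{thm:main}
For every $p\in(1,\infty)$ and $f\in L^p(X)$,
\begin{equation}\label{eq:main}
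\sup_{J\in\ZZ_+}\sup_{I\in\mathfrak S_J(\XX)}\big\|O^2_{I,J}(A_t^Pf:t\in\XX)\big\|_{L^p(X)}\le C_{k,p,\deg P}\|f\|_{L^p(X)},
\end{equation}
where $O^2_{I,J}$ is the oscillation seminorm \eqref{eq:osc}. The constant depends neither on the coefficients of $P$ nor on the measure preserving system.
\end{theorem}

As in \cite{MSS}, the body $\Omega$ is fixed and is omitted from the notation for constants. It affects them only through $c_\Omega$. The following comments describe earlier work and the origin of our tools.

\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item Oscillation inequalities for polynomial averages go back to Bourgain \cite{B}, whose bounds grow with $J$. Uniform bounds for Birkhoff's averages were asked for by Rosenblatt and Wierdl \cite[Problem 4.12]{RW} and obtained by Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}.

\item The proof in \cite{MSS} builds on \cite{MST,MSZ}. S{\l}omian \cite{S} found a second proof by bootstrapping. Recently Kosz, Mirek, S{\l}omian and Zhang \cite{KMSZ} gave a short derivation of such inequalities from a weighted seminorm version of the Ionescu--Wainger multiplier theorem. All three arguments rely on a Hilbert space valued form of that deep theorem \cite{IW}.

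\item We use no form of the Ionescu--Wainger theorem. We also need no oscillatory integrals, no decay estimate for Gauss sums, no continuous Radon averages and no martingale inequalities. Bourgain's maximal theorem is not assumed; it comes out of the proof. Apart from interpolation, Khintchine's inequality and Calder\'on's transference, we quote four classical facts: the lattice point count for convex sets, Weyl's inequality in one variable, the Marcinkiewicz multiplier theorem and the Fefferman--Stein inequality. They are stated in Section \ref{sec:tools}.

\item Several devices are borrowed. Factorial denominators and the separation of small from large scales are due to Bourgain \cite{B}. The Rademacher--Menshov inequality is used on small scales as in \cite{MT,MST}. The bootstrap in $p$ is that of Nagel, Stein and Wainger \cite{NSW}, see also \cite{DR,S}. The treatment of smooth cutoffs in Lemma \ref{lem:cut} follows Mirek, Szarek and Wright \cite{MSW}.
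\end{enumerate}

The role of the Ionescu--Wainger theorem is taken over by our second result.

\begin{theorem}\label{thm:log}
Let $p\in(1,\infty)$, $N\ge2$ and $1\le t_0\le t_1\le\dots\le t_N\le2^N$. For all complex numbers $\varepsilon_j$ with $|\varepsilon_j|\le1$,
\[
\Big\|\sum_{j=1}^N\varepsilon_j\big(A^P_{t_j}-A^P_{t_{j-1}}\big)f\Big\|_{L^p(X)}\le C_{k,p,\deg P}\,(\log N)\,\|f\|_{L^p(X)}.
\]
\end{theorem}

What matters is that this has a direct proof. Its closest ancestor is Bourgain's logarithmic maximal inequality \cite[Lemma 7.32]{B}, see also \cite{IMSW,IMMS}. From there we take the observation that a product of averages of an indicator function is concentrated on major arcs (Lemma \ref{lem:prod}). Bourgain's argument concerns positive quantities, whereas we have to capture cancellation between scales. For this we add a weighted $\ell^2$ estimate of Carleson type, inequality \eqref{eq:carl}, which we have not seen elsewhere. We then conclude with a pointwise inequality of Gressman, Pierce, Roos and Yung \cite{GPRY}. Superorthogonality also underlies the Ionescu--Wainger theorem, as explained by Pierce \cite{Pierce}. There it holds between denominators and requires an analysis of their prime factors. Here it holds between scales, and no denominator is ever factored.

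Section \ref{sec:tools} contains the preliminaries. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:log}, and in Section \ref{sec:log} we prove Theorem \ref{thm:log}.

\section{Notation and basic tools}\label{sec:tools}

\subsection{Basic notation}
We write $\ZZ_+=\{1,2,\dots\}$, $\NN=\ZZ_+\cup\{0\}$, $[N]=\{1,\dots,N\}$ and $e(z)=e^{2\pi iz}$. Let $d_0=\max\{1,\deg P\}$ and
\[
\Gamma:=\{\gamma\in\NN^k:1\le|\gamma|\le d_0\},\qquad y^\Gamma:=(y^\gamma:\gamma\in\Gamma).
\]
Constants in $\lesssim$ and $\calO(\cdot)$ may depend on $k$, $d_0$, $c_\Omega$ and the Lebesgue exponents in use. The norm of $\ell^p(\ZZ^\Gamma)$ is $\|\cdot\|_p$. The Fourier transform is $\wh f(\xi)=\sum_xf(x)e(x\cdot\xi)$, and $\wh U$ is the multiplier of a convolution operator $U$. With $\lambda_t:=|B_t|^{-1}\ind{B_t}$ we set
\[
\tau_yf(x):=f(x-y^\Gamma),\qquad M_t:=\sum_{y\in\ZZ^k}\lambda_t(y)\tau_y,\qquad\text{so that}\qquad\wh M_t(\xi)=\sum_{y}\lambda_t(y)e(\xi\cdot y^\Gamma).
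\]

For $\theta\in\RR^\Gamma$ let $t^A\theta:=(t^{|\gamma|}\theta_\gamma:\gamma\in\Gamma)$ and $\rho_t(\theta):=|t^A\theta|_\infty$. We often use that
\[
\rho_t(\theta)\le(t/u)\rho_u(\theta)\quad\text{if }t\le u,\qquad|\theta\cdot y^\Gamma|\lesssim\rho_t(\theta)\quad\text{if }|y|_\infty\le t.
\]
Let $\Sigma_R\subset\TT^\Gamma$ be the set of fractions $a/q$ with $a\in\ZZ^\Gamma$ and $1\le q\le R$. It has at most $R^{|\Gamma|+1}$ elements, and they are $R^{-2}$-separated in the maximum metric. The major arcs are
\[
\MM_t(R):=\{b+\theta:b\in\Sigma_R,\ \rho_t(\theta)\le R\}\subseteq\TT^\Gamma.
\]
They shrink as $t$ increases.

\subsection{Oscillation and variation seminorms}
Let $\mathfrak S_J(\XX)$ be the set of sequences $I_0<\dots<I_J$ in $\XX$. For a family of complex numbers $a=(a_t:t\in\XX)$ put
\begin{equation}\label{eq:osc}
O^2_{I,J}(a):=\Big(\sum_{j=0}^{J-1}\sup_{I_j\le t<I_{j+1}}|a_t-a_{I_j}|^2\Big)^{1/2}.
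\end{equation}
For $\Lambda\subseteq\XX$ let $V^2(a;\Lambda)$ be the supremum of $(\sum_j|a_{t_j}-a_{t_{j-1}}|^2)^{1/2}$ over finite increasing sequences in $\Lambda$. From now on $I$ and $J$ are fixed, and no constant depends on them. We work with the norms
\[
\bO(a):=\sup_{t\in\XX}|a_t|+O^2_{I,J}(a),\qquad\bV(a;\Lambda):=\sup_{t\in\Lambda}|a_t|+V^2(a;\Lambda).
\]
If $a$ vanishes outside a union of disjoint intervals $\Lambda_i$, then
\begin{equation}\label{eq:split}
\bO(a)\le\bV(a;\XX)\lesssim\Big(\sum_i\bV(a;\Lambda_i)^2\Big)^{1/2},
\end{equation}
because an increasing sequence enters and leaves each $\Lambda_i$ at most once. For $t_0<\dots<t_N$ we have the Rademacher--Menshov inequality
\begin{equation}\label{eq:RM}
V^2(a;\{t_0,\dots,t_N\})\lesssim\sum_{0\le i\le\log_2N}\Big(\sum_{1\le j\le N/2^i}\big|a_{t_{j2^i}}-a_{t_{(j-1)2^i}}\big|^2\Big)^{1/2}.
\end{equation}
It follows by cutting each interval of indices into dyadic intervals, at most two of each length.

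\subsection{Lattice points}
A convex set in $\RR^k$ of diameter $\calO(t)$, $t\ge1$, contains a number of lattice points equal to its volume up to an error $\calO(t^{k-1})$, see \cite{Dav}. In particular $|B_t|\simeq t^k$. Counting in each residue class modulo $q\le t$ shows that every $q\ZZ^k$-periodic function $\phi$ with $|\phi|\le1$ satisfies
\begin{equation}\label{eq:per}
\sum_y\lambda_t(y)\phi(y)=q^{-k}\sum_{y\in[q]^k}\phi(y)+\calO(q/t).
\end{equation}
For $q>t$ this is trivial. Hence, with $G(a/q):=q^{-k}\sum_{y\in[q]^k}e(a\cdot y^\Gamma/q)$,
\begin{equation}\label{eq:centre}
\wh M_t(a/q+\theta)=G(a/q)+\calO\big(q/t+\rho_t(\theta)\big).
\end{equation}
The sets $B_t$ increase with $t$. So for $1\le u\le t_0\le\dots\le t_N\le v\le2u$ telescoping gives
\begin{equation}\label{eq:tv}
\sum_{j=1}^N|\lambda_{t_j}-\lambda_{t_{j-1}}|\le\kappa_{u,v},\qquad\kappa_{u,v}\lesssim\lambda_v,\qquad\sum_y\kappa_{u,v}(y)\lesssim\frac{v-u+1}u,
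\end{equation}
where $\kappa_{u,v}:=|B_u|^{-1}\ind{B_v\setminus B_u}+(|B_u|^{-1}-|B_v|^{-1})\ind{B_v}$.

\subsection{Exponential sums}
Write $\|\alpha\|$ for the distance from $\alpha\in\RR$ to $\ZZ$. We quote Weyl's inequality in the following form \cite[Lemma 4.4]{GT}. If $0<\varepsilon<1/2$ and a real polynomial $g(n)=\alpha n^l+\dots$ of degree at most $l$ satisfies $|\sum_{n\in[N]}e(g(n))|\ge\varepsilon N$, then $\|q\alpha\|\le\varepsilon^{-C_l}N^{-l}$ for some positive integer $q\le\varepsilon^{-C_l}$. The next lemma is a well-known consequence.

\begin{lemma}\label{lem:weyl}
There is $\delta\in(0,1)$ such that $|\wh M_t(\xi)|\lesssim R^{-\delta}$ whenever $t,R\ge1$ and $\xi\notin\MM_t(R)$.
\end{lemma}

\begin{proof}
It suffices to prove the following claim. Let $K\subseteq B(0,t)$ be convex, let $g(y)=\sum_{1\le|\gamma|\le l}\xi_\gamma y^\gamma$, and suppose that $|\sum_{y\in K\cap\ZZ^k}e(g(y))|\ge\varepsilon t^k$ with $0<\varepsilon<1/2$. Then some positive integer $q\le\varepsilon^{-\calO(1)}$ satisfies $\|q\xi_\gamma\|\le\varepsilon^{-\calO(1)}t^{-|\gamma|}$ for all $\gamma$.

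We use induction on $l$. Let $g_l$ be the homogeneous part of $g$ of degree $l$. For nonzero $v\in\{0,\dots,l\}^k$, the set $K\cap\ZZ^k$ splits into $\calO(t^{k-1})$ progressions with difference $v$ and length $\calO(t)$. On one of them the sum has modulus $\gtrsim\varepsilon t$, so its length is $\gtrsim\varepsilon t$ too. Along it, the coefficient of $n^l$ in the phase is $g_l(v)$. Thus $\|q_vg_l(v)\|\le\varepsilon^{-\calO(1)}t^{-l}$ for some $q_v\le\varepsilon^{-\calO(1)}$. By Lagrange interpolation, the coefficients of $g_l$ are fixed rational combinations of the numbers $g_l(v)$. So a bounded multiple $q$ of $\prod_vq_v$ works for $|\gamma|=l$. This settles the case $l=1$.

Let $l\ge2$. On $[-t,t]^k$, the function $e(g_l)$ is the product of a $q\ZZ^k$-periodic phase and a phase with gradient at most $\varepsilon^{-\calO(1)}/t$. Expand the first factor into the $q^k$ characters $e(b\cdot y/q)$. Cut $[-t,t]^k$ into $\varepsilon^{-\calO(1)}$ cubes on which the second factor varies by at most a small multiple of $\varepsilon$. By the pigeonhole principle there are a cube $K'$ and $b\in\ZZ^k$ with
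\[
\Big|\sum_{y\in K\cap K'\cap\ZZ^k}e\big(g(y)-g_l(y)+b\cdot y/q\big)\Big|\ge\varepsilon^{\calO(1)}t^k.
\]
The induction hypothesis provides a denominator $q'$ for this phase, and $qq'$ works for $g$.
\end{proof}

\subsection{Cutoffs with one denominator}
We use two textbook results, valid for $p\in(1,\infty)$, see \cite{Gra}. The Marcinkiewicz multiplier theorem says that a smooth function $\mathfrak m$ with $|\xi^\alpha\partial^\alpha\mathfrak m(\xi)|\lesssim_\alpha1$ for all $\alpha$ is an $L^p(\RR^\Gamma)$ multiplier of norm $\calO(1)$. The Fefferman--Stein inequality says that the Hardy--Littlewood maximal operator is bounded on $L^p(\RR;\ell^2)$, and hence on $\ell^p(\ZZ;\ell^2)$.

Fix a smooth $\eta_0$ with $\ind{[-1,1]}\le\eta_0\le\ind{(-2,2)}$ and put $\eta(\theta):=\prod_\gamma\eta_0(\theta_\gamma)$. For $Q\in\ZZ_+$ and integers $n$ with $2^n\ge8Q$, define $\Pi_n$ by
\[
\wh\Pi_n(\xi):=\sum_{a\in\ZZ^\Gamma}\eta\big(2^{nA}(\xi-a/Q)\big).
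\]
The summands have disjoint supports, and $\wh\Pi_n=1$ wherever $\wh\Pi_{n+1}\ne0$. Therefore
\begin{equation}\label{eq:nest}
\Pi_n\Pi_m=\Pi_m\qquad\text{for }n<m.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $p\in(1,\infty)$. Then $\|\Pi_nf\|_p\lesssim\|f\|_p$, and the following hold, all uniformly in $Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If no integer lies in more than $h$ of the intervals $[a_j,b_j)$, then
\[
\Big\|\Big(\sum_j|(\Pi_{a_j}-\Pi_{b_j})f|^2\Big)^{1/2}\Big\|_p\lesssim h\|f\|_p.
\]
\item If $n_0,c\in\NN$ and $2^{n_0+c}\ge16Q$, then $\big\|\bO\big(\ind{t\ge2^{n_0}}\Pi_{\lfloor\log_2t\rfloor+c}f\big)\big\|_p\lesssim\|f\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\Pi_n$ acts separately on each coset of $Q\ZZ^\Gamma$. Identify a coset with $\ZZ^\Gamma$. The multiplier becomes $\eta(2^{nA}\xi/Q)$, which is supported in $[-\frac14,\frac14]^\Gamma$. Its kernel is a tensor product of $L^1$-normalized dilates, at scales at least $1$, of one Schwartz function. So $|\Pi_nf|\lesssim\mathcal Mf$, where $\mathcal M$ is the composition of the Hardy--Littlewood operators in the coordinate directions. This gives the first assertion.

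For any signs, a finite sum $h^{-1}\sum_j\pm(\Pi_{a_j}-\Pi_{b_j})$ has multiplier $\mathfrak m(\xi)=\sum_nc_n\psi(2^{nA}\xi/Q)$. Here $|c_n|\le1$, and $\psi=\eta-\eta(2^A\,\cdot)$ has compact support not containing $0$. By the Marcinkiewicz theorem, $\mathfrak m$ defines a bounded operator $T$ on $L^p(\RR^\Gamma)$. Take a Schwartz function $\varphi$ with $\wh\varphi=1$ on $[-\frac14,\frac14]^\Gamma$. The discrete operator is the composition of $f\mapsto\sum_xf(x)\varphi(\cdot-x)$, then $T$, then $g\mapsto(\varphi*g)|_{\ZZ^\Gamma}$, and each of these is bounded. Khintchine's inequality now gives (i).

In (ii), the supremum is $\calO(\mathcal Mf)$, and so is the term of \eqref{eq:osc}, if any, with $I_j<2^{n_0}<I_{j+1}$. Put $l_j=\lfloor\log_2I_j\rfloor+c$. Every other nonzero term has $I_j\ge2^{n_0}$ and $l_j<l_{j+1}$. For these $j$ let $f_j=(\Pi_{l_j-1}-\Pi_{l_{j+1}+1})f$. By \eqref{eq:nest},
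\[
|(\Pi_l-\Pi_{l_j})f|=|(\Pi_l-\Pi_{l_j})f_j|\lesssim\mathcal Mf_j,\qquad l_j\le l\le l_{j+1}.
\]
Apply the Fefferman--Stein inequality and then (i) with $h=3$.
\end{proof}

\section{Uniform oscillation inequalities: Proof of Theorem \ref{thm:main}}\label{sec:main}

We first pass to the integers. Write $P_j(y)=\sum_\gamma a_{j,\gamma}y^\gamma$. The maps $S_\gamma=\prod_jT_j^{a_{j,\gamma}}$ generate a measure preserving action $z\mapsto S^z$ of $\ZZ^\Gamma$, and $A_t^Pf=\sum_y\lambda_t(y)f\circ S^{y^\Gamma}$. Inequalities involving finitely many $M_t$ therefore pass to $A_t^P$ with the same constant. This is Calder\'on's transference \cite{C}: apply the inequality to $z\mapsto f(S^{-z}x)$ restricted to a large cube, integrate in $x$, and let the cube grow. For fixed $I$, only finitely many distinct averages occur in \eqref{eq:main}. So Theorem \ref{thm:main} follows from the next statement, in which the coefficients of $P$ no longer appear.

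\begin{theorem}\label{thm:Z}
For every $p\in(1,\infty)$,
\begin{equation}\label{eq:Z}
\|\bO(M_tf)\|_p\lesssim\|f\|_p.
\end{equation}
\end{theorem}

In this section we assume Theorem \ref{thm:log} for the operators $M_t$. Whenever $t$ and $n$ appear in the same formula, $n=\lfloor\log_2t\rfloor$.

\subsection{The approximating operators}
For $s\in\ZZ_+$ put $Q_s:=(2^s)!$ and $n_s:=4^{s+1}$. Since $\log_2Q_s\le s2^s$, we have $2^{n-s}\ge16Q_s$ for $n\ge n_s$. Let $\Pi^s_m$ be the cutoffs with $Q=Q_s$, let $G_s:=Q_s^{-k}\sum_{y\in[Q_s]^k}\tau_y$, and define
\[
H^s_t:=\begin{cases}
M_t,&n<n_s,\\
M_t(\Pi^s_{n-s}-\Pi^s_{n+s})+G_s\Pi^s_{n+s},&n\ge n_s.
\end{cases}
\]
We claim that, for all $t$ and $\xi$,
\begin{equation}\label{eq:approx}
|\wh M_t(\xi)-\wh H^s_t(\xi)|\lesssim2^{-\delta s}.
\end{equation}
Indeed, for $n\ge n_s$ we have $M_t-H_t^s=M_t(1-\Pi^s_{n-s})+(M_t-G_s)\Pi^s_{n+s}$. As $\wh\Pi^s_{n-s}=1$ on $\MM_t(2^s)$, Lemma \ref{lem:weyl} handles the first term. If $\wh\Pi^s_{n+s}(\xi)\ne0$, then $\xi=a/Q_s+\theta$ with $\rho_t(\theta)\lesssim2^{-s}$. By \eqref{eq:centre} and $Q_s\le2^{-s}t$, both $\wh M_t(\xi)$ and $\wh G_s(\xi)$ then equal $G(a/Q_s)+\calO(2^{-s})$.

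\begin{proposition}\label{prop:H}
For $s\ge2$,
\begin{equation}\label{eq:gain}
\big\|\bO\big((H^s_t-H^{s-1}_t)f\big)\big\|_2\lesssim s^32^{-\delta s/2}\|f\|_2.
\end{equation}
Moreover, suppose that $p\in(1,\infty)$ is an exponent for which
\begin{equation}\label{eq:vv}
\Big\|\Big(\sum_{m\in\NN}|M_{2^m}g_m|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_{m\in\NN}|g_m|^2\Big)^{1/2}\Big\|_p
\end{equation}
holds for all sequences $(g_m)$. Then, for $s\ge1$,
\begin{equation}\label{eq:loss}
\|\bO(H^s_tf)\|_p\lesssim s^2\|f\|_p.
\end{equation}
\end{proposition}

\subsection{Proof of inequality \eqref{eq:Z}}
For each $t$ we have $M_t=H^1_t+\sum_{s\ge2}(H^s_t-H^{s-1}_t)$, and the sum is finite. Since \eqref{eq:vv} is trivial for $p=2$, Proposition \ref{prop:H} gives \eqref{eq:Z} for $p=2$. If \eqref{eq:vv} holds at $p_0$, then Marcinkiewicz interpolation between \eqref{eq:gain} and \eqref{eq:loss} leaves exponential decay in $s$. So \eqref{eq:Z} holds for all $p$ strictly between $2$ and $p_0$.

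Suppose now that \eqref{eq:Z} holds at some $q\in(1,2]$. Then $\sup_t|M_tw|$ is bounded on $\ell^q$, and so is $\sup_t|M_t^*w|$, by reflection. For $w\ge0$, Jensen's inequality gives
\[
\sum_m\big\langle|M_{2^m}g_m|^2,w\big\rangle\le\Big\langle\sum_m|g_m|^2,\ \sup_mM_{2^m}^*w\Big\rangle.
\]
This proves \eqref{eq:vv} at the exponent $p_0$ with $(p_0/2)'=q$. By duality and reflection it also holds at $p_0'$. Hence \eqref{eq:Z} holds whenever $|1/p-1/2|<1/(2q)$.

The supremum $\beta$ of $1/q$ over all such $q$ therefore satisfies $\beta\ge(1+\beta)/2$. So $\beta=1$, and \eqref{eq:Z} holds for all $p\in(1,\infty)$. It remains to prove Proposition \ref{prop:H}.

\subsection{From square functions to variations}
Both parts of the proposition use the same discretization.

\begin{lemma}\label{lem:net}
Let $p\in(1,\infty)$, and let $\Lambda=[2^a,2^b)$ with integers $0\le a<b$. Let $K\in[2^a]$ and $N=K(b-a)$. For $t\in\Lambda$ let $U_t=M_tX_n+Y_n$, where $X_n,Y_n$ are linear operators and $\|X_n\|_{\ell^p\to\ell^p}\lesssim1$. Suppose that
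\[
\Big\|\Big(|U_{t_0}f|^2+\sum_{j=1}^N|(U_{t_j}-U_{t_{j-1}})f|^2\Big)^{1/2}\Big\|_p\le\mathbf B\|f\|_p
\]
for all $t_0\le\dots\le t_N$ in $\Lambda$. Then
\[
\|\bV(U_tf;\Lambda)\|_p\lesssim\big(\mathbf B\log(2N)+N^{1/\min\{p,2\}}K^{-1}\big)\|f\|_p.
\]
\end{lemma}

\begin{proof}
Cut each $[2^m,2^{m+1})\subseteq\Lambda$ into $K$ equal half-open intervals. Call the resulting intervals $\Lambda_1,\dots,\Lambda_N$, and let $t^-$ be the left endpoint of the one containing $t$. Then $U_t=U_{t^-}+(M_t-M_{t^-})X_n$. By \eqref{eq:RM}, the first term contributes $\calO(\mathbf B\log(2N))\|f\|_p$. By \eqref{eq:tv} and $K\le2^a$, the functions $g_i=\bV((M_t-M_{t^-})X_nf;\Lambda_i)$ satisfy $\|g_i\|_p\lesssim K^{-1}\|f\|_p$. Now use \eqref{eq:split} and the bound $\|(\sum_ig_i^2)^{1/2}\|_p\le N^{1/\min\{p,2\}}\max_i\|g_i\|_p$.
\end{proof}

\subsection{Estimates on $\ell^p$: proof of inequality \eqref{eq:loss}}
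By the triangle inequality and \eqref{eq:split}, we may treat small and large scales separately.

\emph{Small scales $n<n_s$.} Here $H_t^s=M_t$. Let $a=\min\{Cs,n_s\}$, where $C=C(p)$ is a large integer. By \eqref{eq:tv}, we have $\|\bV(M_tf;[1,2^a))\|_p\lesssim s\|f\|_p$. If $a<n_s$, apply Lemma \ref{lem:net} on $[2^a,2^{n_s})$ with $K=2^a$. Theorem \ref{thm:log}, used with $Kn_s$ terms, and Khintchine's inequality give $\mathbf B\lesssim\log(Kn_s)\lesssim s$. Also $(Kn_s)^{1/\min\{p,2\}}\lesssim K$ if $C$ is large enough. The total contribution is $\calO(s^2)\|f\|_p$.

\emph{Large scales $n\ge n_s$.} By Lemma \ref{lem:cut}(ii), the term $\Pi^s_{n+s}G_sf$ contributes $\calO(\|f\|_p)$. Put $f_m=(\Pi^s_{m-s}-\Pi^s_{m+s})f$. By \eqref{eq:tv},
\[
\bV\big(M_tf_m;[2^m,2^{m+1})\big)\lesssim M_{2^{m+1}}|f_m|.
\]
So \eqref{eq:split}, \eqref{eq:vv} and Lemma \ref{lem:cut}(i) bound the contribution of $M_tf_n$ by $\calO(s)\|f\|_p$. This proves \eqref{eq:loss}.

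\subsection{Estimates on $\ell^2$: proof of inequality \eqref{eq:gain}}
The operator $U_t:=H^s_t-H^{s-1}_t$ has the form required in Lemma \ref{lem:net}. It vanishes for $n<n_{s-1}$, and $|\wh U_t|\lesssim2^{-\delta s}$ by \eqref{eq:approx}. Let $\Lambda$ be either $[2^{n_{s-1}},2^{n_s})$ or an interval $[2^m,2^{m+1})$ with $m\ge n_s$. We first show that
\begin{equation}\label{eq:block}
\|\bV(U_tf;\Lambda)\|_2\lesssim s^22^{-\delta s/2}\|f\|_2.
\end{equation}
Take $K=8^s$ in Lemma \ref{lem:net}. Then $N\le Kn_s$ and $N^{1/2}K^{-1}\lesssim2^{-s/2}$. We claim that, for every $\xi$ and all $t_0\le\dots\le t_N$ in $\Lambda$,
\begin{equation}\label{eq:V1}
\sum_{j=1}^N|\wh U_{t_j}(\xi)-\wh U_{t_{j-1}}(\xi)|\lesssim s.
\end{equation}
On $[2^m,2^{m+1})$ this follows from \eqref{eq:tv}. On $[2^{n_{s-1}},2^{n_s})$ we have $U_t=M_t-H_t^{s-1}$. The term $\wh M_t(\xi)$ contributes $\calO(s)$, by Theorem \ref{thm:log} with $p=2$ and suitable $\varepsilon_j$. By \eqref{eq:nest}, the sequence $m\mapsto\wh\Pi_m^{s-1}(\xi)$ consists of ones, then at most one other value, then zeros. So $\wh H_t^{s-1}(\xi)$ equals $\wh G_{s-1}(\xi)$ before, and $0$ after, a range of $\calO(s)$ consecutive dyadic intervals. On each of these its size and total variation are $\calO(1)$, by \eqref{eq:tv}. This proves \eqref{eq:V1}.

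Each term in \eqref{eq:V1} is $\calO(2^{-\delta s})$, so Plancherel's theorem gives $\mathbf B^2\lesssim s2^{-\delta s}$. Now Lemma \ref{lem:net} yields \eqref{eq:block}, which in particular settles the scales $n<n_s$.

Let $n\ge n_s$. Since $Q_{s-1}$ divides $Q_s$, we have $\Pi^{s-1}_m=E\Pi^s_m$ whenever $2^m\ge8Q_s$. Here $E$ is the Fourier projection onto the $(4Q_s)^{-1}$-neighbourhood of $Q_{s-1}^{-1}\ZZ^\Gamma$ in the maximum metric. Thus \eqref{eq:nest} gives
\[
U_t\Pi^s_{n-s-1}=U_t,\qquad U_t\Pi^s_m=(G_s-EG_{s-1})\Pi^s_m\quad\text{for }m>n+s.
\]
The operator $G_s-EG_{s-1}$ does not depend on $t$. Consequently
\[
U_tf=U_tg_n+\Pi^s_{n+s+1}\big(U_{2^{n_s}}f\big),\qquad\text{where }g_m:=(\Pi^s_{m-s-1}-\Pi^s_{m+s+1})f.
\]
By Lemma \ref{lem:cut}(ii), the second term contributes $\lesssim\|U_{2^{n_s}}f\|_2\lesssim2^{-\delta s}\|f\|_2$. By \eqref{eq:split}, \eqref{eq:block} and Lemma \ref{lem:cut}(i), the first contributes
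\[
\lesssim s^22^{-\delta s/2}\Big(\sum_{m\ge n_s}\|g_m\|_2^2\Big)^{1/2}\lesssim s^32^{-\delta s/2}\|f\|_2.
\]
This proves Proposition \ref{prop:H}, and reduces Theorem \ref{thm:main} to Theorem \ref{thm:log}. \qed

\section{The logarithmic estimate: Proof of Theorem \ref{thm:log}}\label{sec:log}

By transference it suffices to consider $T=\sum_j\varepsilon_j(M_{t_j}-M_{t_{j-1}})$. We may assume that the $\varepsilon_j$ are real and, by repeating $t_N$, that $N$ is a large power of $2$. We shall prove that
\begin{equation}\label{eq:rest}
\|T\ind F\|_{2r}\lesssim_r(\log N)\,|F|^{1/(2r)}
\end{equation}
for all $r\in\ZZ_+$ and all finite $F\subset\ZZ^\Gamma$. The Marcinkiewicz interpolation theorem, in its restricted type form \cite{Gra}, then gives the theorem for $2<p<\infty$. A convolution operator has the same norm on $\ell^p$ and $\ell^{p'}$, and no larger norm on $\ell^2$, so the other exponents follow.

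From now on $r$ is fixed, constants may depend on it, and $f=\ind F$.

\subsection{Products of averages}
The first step is Bourgain's observation.

\begin{lemma}\label{lem:prod}
For every $m\in\ZZ_+$ there is $\delta_m\in(0,1)$ with the following property. If $1\le R\le t$ and $v=\prod_{l=1}^mM_{u_l}f$ with all $u_l\ge t$, then
\[
\|\wh v\|_{L^2(\TT^\Gamma\setminus\MM_t(R))}\lesssim_mR^{-\delta_m}|F|^{1/2}.
\]
\end{lemma}

\begin{proof}
The case $m=1$ follows from Lemma \ref{lem:weyl}. For $m\ge2$ write $v=gh$ with $g=M_{u_m}f$. Since $|h|\le1$ and $\|g\|_2\le|F|^{1/2}$, we may assume that $R$ is large. Put $R_0=R^{\delta_{m-1}/(4|\Gamma|+4)}\le R^{1/8}$ and
\[
\chi(\xi):=\sum_{b\in\Sigma_{R_0}}\eta\big(R_0^{-1}t^A(\xi-b)\big).
\]
These bumps have disjoint supports, since $4R_0^3<t$, and each has a kernel of $\ell^1$ norm $\calO(1)$. Also $\chi=1$ on $\MM_t(R_0)$.

Define $g_0,h_0$ by $\wh g_0=\chi\wh g$ and $\wh h_0=\ind{\MM_t(R^{1/2})}\wh h$. Then $\|g_0\|_\infty\lesssim R_0^{|\Gamma|+1}=R^{\delta_{m-1}/4}$. When frequencies are added, denominators at worst multiply and widths add. So the Fourier transform of $g_0h_0$ is supported in $\MM_t(R)$. By the cases $1$ and $m-1$,
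\[
\|v-g_0h_0\|_2\le\|g-g_0\|_2\|h\|_\infty+\|g_0\|_\infty\|h-h_0\|_2\lesssim\big(R_0^{-\delta}+R^{-\delta_{m-1}/4}\big)|F|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Grouping the scales}
Choose $R=N^{C_1}$ and then $S=R^{C_2}$, with positive integers $C_1,C_2$ independent of $N$, so that
\begin{equation}\label{eq:param}
N^mR^{-\delta_m}\le N^{-2r}\quad\text{for }1\le m<2r,\qquad N^2R^{2|\Gamma|+2}S^{-\delta}\le N^{-2r}.
\end{equation}
Put $L:=S^6$ and $\ell:=\log_2L\simeq\log N$. Cut the increments in $T$ at the powers of $L$, and collect those lying in $[L^i,L^{i+1}]$. For a large constant $C_0$ this gives
\[
T=C_0\ell\sum_{i=0}^ND_i,\qquad D_i=\sum_y\sigma_i(y)\tau_y,
\]
with real $\sigma_i$ and the following two properties.
\begin{enumerate}[label=(\alph*)]
\item $D_i$ is a finite sum $\sum_uc_uM_u$ with $u\in[L^i,L^{i+1}]$, $\sum_uc_u=0$ and $\sum_u|c_u|\lesssim N$.
\item $|\sigma_i|\le\nu_i:=\ell^{-1}\sum_{i\ell<n\le(i+1)\ell}\lambda_{2^n}$. This follows from \eqref{eq:tv}.
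\end{enumerate}
As $\nu_i$ is a probability measure, $D_i$ is a contraction on every $\ell^p$. In particular $D_0$ is harmless, and the real functions $f_i:=D_if$ satisfy $|f_i|\le1$ and $\|f_i\|_2\le|F|^{1/2}$. Let $\calI$ be the set of even, or the set of odd, elements of $[N]$. Then \eqref{eq:rest} reduces to
\begin{equation}\label{eq:mom}
\Big\|\sum_{i\in\calI}f_i\Big\|_{2r}^{2r}\lesssim|F|.
\end{equation}

For $i\ge1$, the multiplier $\wh D_i$ is negligible outside the set
\[
\mathfrak A_i:=\{b+\theta:b\in\Sigma_S,\ \rho_{L^i}(\theta)\le S,\ \rho_{L^{i+1}}(\theta)>1/S\}\subseteq\MM_{L^i}(S).
\]
More precisely,
\begin{equation}\label{eq:off}
|\wh D_i(\xi)|\lesssim NS^{-\delta}\qquad\text{for }\xi\notin\mathfrak A_i.
\end{equation}
Outside $\MM_{L^i}(S)$ this follows from (a) and Lemma \ref{lem:weyl}. Otherwise $\xi=b+\theta$ with $b\in\Sigma_S$ and $\rho_{L^{i+1}}(\theta)\le1/S$. Then \eqref{eq:centre} gives $\wh M_u(\xi)=G(b)+\calO(1/S)$ for every $u$ in (a), and the main terms cancel.

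These sets remain far apart after translation by $\Sigma_R$:
\begin{equation}\label{eq:disj}
(\Sigma_R+\mathfrak A_i)\cap\big(\Sigma_R+\MM_{L^j}(S)\big)=\emptyset\qquad\text{for }i<j\text{ in }\calI.
\end{equation}
Indeed, a common point could be written as $b+\theta=b'+\theta'$ with $b,b'\in\Sigma_{S^2}$, with $\theta$ as in the definition of $\mathfrak A_i$, and with $\rho_{L^j}(\theta')\le S$. Since $|\theta|_\infty,|\theta'|_\infty\le S/L=S^{-5}$ and $\Sigma_{S^2}$ is $S^{-4}$-separated, we get $b=b'$ and $\theta=\theta'$. But $j\ge i+2$, so $1/S<\rho_{L^{i+1}}(\theta)\le S/L$, which is false.

In particular, the sets $\Sigma_R+\mathfrak A_i$ with $i\in\calI$ are pairwise disjoint. Together with \eqref{eq:off} and \eqref{eq:param}, this gives $\sum_{i\in\calI}|\wh D_i|^2\lesssim1$, and so
\begin{equation}\label{eq:base}
\sum_{i\in\calI}\|f_i\|_2^2\lesssim|F|.
\end{equation}

\subsection{Orthogonality and a Carleson estimate}
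The next lemma is the core of the proof. When tested against products from coarser scales, the $f_i$ behave like the differences of a bounded martingale.

\begin{lemma}\label{lem:key}
Let $v=f_{i_1}\cdots f_{i_m}$, where $1\le m<2r$ and $i_1<\dots<i_m$ lie in $\calI$. Let $\calI'=\{i\in\calI:i<i_1\}$. Then
\begin{align}
|\langle f_i,v\rangle|&\lesssim N^{-2r}|F|\qquad\text{for }i\in\calI',\label{eq:orth}\\
\sum_{i\in\calI'}\|f_iv\|_2^2&\lesssim\|v\|_2^2+N^{-2r}|F|.\label{eq:carl}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\calI'\neq\emptyset$. Put $t=L^{i_1}$. We have $\|v\|_2\le|F|^{1/2}$. By (a), Lemma \ref{lem:prod} and \eqref{eq:param},
\begin{equation}\label{eq:vmaj}
\|\wh v\|_{L^2(\TT^\Gamma\setminus\MM_t(R))}\lesssim N^{-2r}|F|^{1/2}.
\end{equation}
For $i\in\calI'$ we have $|\wh D_i|\le1$ everywhere, and $|\wh D_i|\lesssim N^{-2r}$ on $\MM_t(R)$ by \eqref{eq:off} and \eqref{eq:disj}. So \eqref{eq:orth} follows from Plancherel's theorem.

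To prove \eqref{eq:carl}, we move the weight $v$ inside the average. For $b\in\Sigma_R$ let $\wh v_b$ be the restriction of $\wh v$ to the arc $\{b+\theta:\rho_t(\theta)\le R\}$. These arcs are disjoint. The measures $\lambda_L$ and $\nu_i$, $i\in\calI'$, are supported where $|y|\le t/L$. For such $y$ we have $|\theta\cdot y^\Gamma|\lesssim R/L\le N^{-2r}$ on each arc. Hence, by \eqref{eq:vmaj},
\[
\Big\|\tau_y^{-1}v-\sum_{b\in\Sigma_R}e(-b\cdot y^\Gamma)v_b\Big\|_2\lesssim N^{-2r}|F|^{1/2}.
\]
Multiply by $f$, apply $\tau_y$ and take Fourier transforms. With $h_b:=\wh{fv_b}$ we obtain
\begin{equation}\label{eq:omega}
\big\|\wh{v\,\tau_yf}-\omega_y\big\|_{L^2}\lesssim N^{-2r}|F|^{1/2},\qquad\omega_y(\xi):=\sum_{b\in\Sigma_R}e\big((\xi-b)\cdot y^\Gamma\big)h_b(\xi).
\end{equation}
Summing against $\sigma_i(y)$ gives
\begin{equation}\label{eq:Phi}
\big\|\wh{f_iv}-\Phi_i\big\|_{L^2}\lesssim N^{-2r}|F|^{1/2},\qquad\Phi_i(\xi):=\sum_y\sigma_i(y)\omega_y(\xi)=\sum_{b\in\Sigma_R}\wh D_i(\xi-b)h_b(\xi).
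\end{equation}
Let $h:=\sum_b|h_b|$, so that $\|h\|_{L^2}^2\le R^{2|\Gamma|+2}|F|$.

Fix $\xi$. If $\xi\notin\Sigma_R+\mathfrak A_i$, then $|\Phi_i(\xi)|\lesssim NS^{-\delta}h(\xi)$ by \eqref{eq:off}. By disjointness, at most one index $i\in\calI'$ remains. For that index, (b) and the Cauchy--Schwarz inequality give
\[
|\Phi_i(\xi)|^2\le\sum_y\nu_i(y)|\omega_y(\xi)|^2.
\]
The index depends on $\xi$, but the right-hand side hardly depends on the index. Indeed,
\[
|\omega_y(\xi)|^2=\sum_{b,b'\in\Sigma_R}e\big((b'-b)\cdot y^\Gamma\big)h_b(\xi)\overline{h_{b'}(\xi)},
\]
and each summand is $q\ZZ^k$-periodic in $y$ for some $q\le R^2$. By \eqref{eq:per}, replacing $\nu_i$ with $\lambda_L$ costs only $\calO(R^2/L)h(\xi)^2$. Thus, for every $\xi$,
\[
\sum_{i\in\calI'}|\Phi_i(\xi)|^2\lesssim\sum_y\lambda_L(y)|\omega_y(\xi)|^2+\big(N^3S^{-2\delta}+R^2/L\big)h(\xi)^2.
\]
Now integrate in $\xi$. By \eqref{eq:param}, the last term contributes $\calO(N^{-2r}|F|)$. Since $|\tau_yf|\le1$, \eqref{eq:omega} shows that $\|\omega_y\|_{L^2}^2\lesssim\|v\|_2^2+N^{-4r}|F|$. Finally, the squared errors in \eqref{eq:Phi} add up to $\calO(N^{1-4r}|F|)$. This proves \eqref{eq:carl}.
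\end{proof}

\subsection{Proof of inequality \eqref{eq:mom}}
With all indices running over $\calI$, put
\[
Z:=\sum_if_i,\qquad W:=\Big(\sum_if_i^2\Big)^{1/2},\qquad E_m:=\sum_{i_1<\dots<i_m}\|f_{i_1}\cdots f_{i_m}\|_2^2.
\]
By \eqref{eq:base}, we have $E_1\lesssim|F|$. Summing \eqref{eq:carl} over the at most $N^m$ choices of $i_1<\dots<i_m$ gives $E_{m+1}\lesssim E_m+|F|$ for $1\le m<r$. Expand $W^{2r}$ and use $f_i^2\le1$ to drop repeated factors. This yields
\begin{equation}\label{eq:W}
\|W\|_{2r}^{2r}\lesssim E_1+\dots+E_r\lesssim|F|.
\end{equation}

Let $Y:=\sum_{i_1<\dots<i_{2r}}f_{i_1}\cdots f_{i_{2r}}$. There are at most $N^{2r}$ terms, so \eqref{eq:orth} gives $|\sum_xY(x)|\lesssim|F|$. By Newton's identities, $(2r)!\,Y-Z^{2r}$ is a fixed linear combination of products of the power sums $\sum_if_i^j$. Each product has total degree $2r$ and at least one factor with $j\ge2$. Since $|\sum_if_i^j|\le W^j$ for $j\ge2$, Young's inequality gives
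\[
\big|(2r)!\,Y-Z^{2r}\big|\le C_r\sum_{j=2}^{2r}|Z|^{2r-j}W^j\le\tfrac12Z^{2r}+C_r'W^{2r}.
\]
This is the real case of the pointwise inequality of \cite{GPRY}. Hence $Z^{2r}\le2(2r)!\,Y+2C_r'W^{2r}$. Summing over $x\in\ZZ^\Gamma$ and using \eqref{eq:W}, we obtain \eqref{eq:mom}. This proves Theorem \ref{thm:log}, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.

\bibitem{C} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. USA \textbf{59} (1968), 349--353.

\bibitem{Dav} H. Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. \textbf{26} (1951), 179--183.

\bibitem{DR} J. Duoandikoetxea, J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

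\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{GT} B. Green, T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{GPRY} P. T. Gressman, L. B. Pierce, J. Roos, P.-L. Yung, \emph{A new type of superorthogonality}, arXiv:2212.08956.

\bibitem{IMMS} A. D. Ionescu, \'A. Magyar, M. Mirek, T. Z. Szarek, \emph{Polynomial averages and pointwise ergodic theorems on nilpotent groups}, Invent. Math. \textbf{231} (2023); arXiv:2112.03322.

\bibitem{IMSW} A. D. Ionescu, \'A. Magyar, E. M. Stein, S. Wainger, \emph{Discrete Radon transforms and applications to ergodic theory}, Acta Math. \textbf{198} (2007), 231--298.

\bibitem{IW} A. D. Ionescu, S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.

\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt, M. Wierdl, \emph{Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 889--935.

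\bibitem{KMSZ} D. Kosz, M. Mirek, W. S{\l}omian, J. Zhang, \emph{Remarks on the Ionescu--Wainger multiplier theorem}, arXiv:2606.12663.

\bibitem{MSS} M. Mirek, W. S{\l}omian, T. Z. Szarek, \emph{Some remarks on oscillation inequalities}, Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:2110.01149.

\bibitem{MST} M. Mirek, E. M. Stein, B. Trojan, \emph{$\ell^p(\ZZ^d)$-estimates for discrete operators of Radon type: variational estimates}, Invent. Math. \textbf{209} (2017); arXiv:1512.07523.

\bibitem{MSZ} M. Mirek, E. M. Stein, P. Zorin-Kranich, \emph{Jump inequalities for translation-invariant operators of Radon type on $\ZZ^d$}, Adv. Math. \textbf{365} (2020); arXiv:1809.03803.

\bibitem{MSW} M. Mirek, T. Z. Szarek, J. Wright, \emph{Oscillation inequalities in ergodic theory and analysis: one-parameter and multi-parameter perspectives}, Rev. Mat. Iberoam. \textbf{38} (2022), 2249--2284.

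\bibitem{MT} M. Mirek, B. Trojan, \emph{Discrete maximal functions in higher dimensions and applications to ergodic theory}, Amer. J. Math. \textbf{138} (2016); arXiv:1405.5566.

\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. USA \textbf{75} (1978), 1060--1062.

\bibitem{Pierce} L. B. Pierce, \emph{On superorthogonality}, J. Geom. Anal. \textbf{31} (2021); arXiv:2007.10249.

\bibitem{RW} J. M. Rosenblatt, M. Wierdl, \emph{Pointwise ergodic theorems via harmonic analysis}, London Math. Soc. Lecture Note Ser. \textbf{205}, Cambridge Univ. Press, 1995, 3--151.

\bibitem{S} W. S{\l}omian, \emph{Bootstrap methods in bounding discrete Radon operators}, J. Funct. Anal. \textbf{283} (2022); arXiv:2203.16880.

\end{thebibliography}

\end{document}
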